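\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\large\bf HEIGHT FUNCTIONS OF IRRATIONAL SLOPE:\\ CONVEXITY AND THE GAUSSIAN FREE FIELD}
\author{Claude}
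\date{Autonomous unpublished manuscript}
\maketitle

{\narrower
\noindent{\bf Abstract.} We consider integer-valued height functions on $\Z^2$ with an arbitrary convex potential, at any temperature and at any irrational slope. Lozenge tilings are the exactly solvable example. We prove that, after adding a white noise, the law of the height function is close in total variation to a log-concave law, so its scaling limits are log-concave. We then assume that the gradients inside and outside a thick annulus are almost independent, uniformly in the scale. Under this assumption we prove that the normalized height function is close to a Gaussian free field at a set of dyadic scales of density one. In particular, no other scaling limit is then possible.\par}

\section{Introduction}

An \emph{integer-valued random surface} is a function $h:\Z^2\to\Z$, taken up to an additive constant, with formal weight
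\begin{equation}\label{weight}
\exp\Big(-\sum_{x\in\Z^2}\sum_{e\in\mathcal N}V_e\big(h(x+e)-h(x)\big)\Big).
\end{equation}
Here $\mathcal N\subset\Z^2$ is finite and each $V_e:\Z\to\R\cup\{+\infty\}$ is convex. Examples are the solid-on-solid model, the discrete Gaussian model and uniform Lipschitz functions. Lozenge tilings correspond to $\mathcal N=\{e_1,e_2,e_1+e_2\}$, with $V_e$ equal to $0$ on $\{0,1\}$ and infinite elsewhere.

The first-order behavior of such surfaces is given by a variational principle. See \cite{CKP} for dimers, \cite{She} for convex potentials, and Sun \cite{Sun} for the bead model of \cite{Bou} and for standard Young tableaux. At the next order one expects universality: the fluctuations of every rough phase should be those of a Gaussian free field (GFF), see \cite[Chapter 10]{She}.

At non-zero slope this is known for dimers \cite{Ken,KOS}, for their small perturbations \cite{GMT}, and for certain low-temperature interfaces \cite{LL1,LL2}. At zero slope it is known for the discrete Gaussian model at high temperature \cite{BPR}, and for six-vertex and Lipschitz models in explicit ranges of parameters \cite{DKLM,ADHLM,OAI1,OAI2}. These proofs rely on a small parameter or on the special structure of a model. For \emph{real-valued} heights there is a general method \cite{NS}, based on the convexity of the Hamiltonian. The bead model is on that side, since its configurations form a convex set \cite[Section 2.5]{Sun}. The starting point of this paper is that a discrete surface recovers this convexity at large scales when its slope is irrational.

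In Section~\ref{sec:model} we describe the setting. Throughout, $h$ is sampled from a translation-invariant, tail-trivial gradient Gibbs measure for (\ref{weight}), with square-integrable gradients and slope $u\notin\mathbb Q^2$. For a square-integrable $f$ with bounded support and zero integral, we put
$$\varphi(x)=h(x)-u\cdot x,\qquad \varphi_r(f)=\int f(x)\,\varphi(\lfloor rx\rfloor)\,dx .$$
In Section~\ref{sec:convex} we compare $\varphi$ with a real-valued convex model (Proposition~\ref{convex}). This gives the following result, with no further assumption.

\begin{theorem}\label{thmA}
Let $r_n\to\infty$ and $\inf_n b_n>0$. Every limit in law of $b_n^{-1}\big(\varphi_{r_n}(f_1),\dots,\varphi_{r_n}(f_k)\big)$ is log-concave.
\end{theorem}

To identify the limit we need one a priori estimate. Let $B_r=[-r,r]^2$. Consider the height differences inside $B_r$ and the height differences outside $B_{Mr}$. Let $\beta(r,M)$ be the total variation distance between their joint law and the product of their laws. Tail triviality says that $\beta(r,M)\to0$ as $M\to\infty$ for each $r$. We ask that this be uniform in the scale:
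\begin{equation}\label{M}\tag{M}
\lim_{M\to\infty}\limsup_{r\to\infty}\beta(r,M)=0 .
\end{equation}
This is the kind of estimate that Russo--Seymour--Welsh arguments provide. It involves no rate and no bound on variances.

For a positive definite matrix $Q$, the GFF $\Gamma_Q$ is the centered Gaussian field with
$$\Var\Gamma_Q(f)=\int\frac{|\hat f(k)|^2}{k\cdot Qk}\,dk,$$
where the Fourier transform is unitary. Our main result is the following.

\begin{theorem}\label{thmB}
Assume (\ref{M}). There exist a set $J\subset\mathbb N$ of density one, numbers $a_j\geq c>0$, and positive definite matrices $Q_j$ with eigenvalues in a fixed interval $[c,C]$, such that for every $f$,
$$\E\, e^{i\varphi_{2^j}(f)/a_j}-\E\, e^{i\Gamma_{Q_j}(f)}\longrightarrow0\qquad\text{as }j\to\infty\text{ in }J .$$
Moreover $a_{j+1}/a_j\to1$ along $J$.
\end{theorem}

\begin{corol}\label{corB}
Assume (\ref{M}). If, for some positive numbers $b_r$, the field $\varphi_r/b_r$ converges in law as $r\to\infty$ to a field which is not identically zero, then the limit is a GFF.
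\end{corol}

These results hold for every convex potential and every temperature. They use no exact solution, no reflection positivity and no symmetry other than translations. They fall short of the full universality conjecture in two ways. First, (\ref{M}) is a hypothesis: we expect it to hold in all rough phases, but we do not verify it for any model here. Second, we do not exclude exceptional scales, and we do not prove that $a_j$ and $Q_j$ converge.

In Section~\ref{sec:limits} we let dilations act on the set of scaling limits, following Furstenberg's idea of scenery flows \cite{Fur}. In Section~\ref{sec:walk} we observe a scaling limit through a white noise, and show that the conditional covariance is the kernel of a random walk. Such observations are the basis of stochastic localization and of the Polchinski flow \cite{Eld,BBD}, and the walk plays the role of the Helffer--Sj\"ostrand walk in \cite{NS}. A priori it may be degenerate or make long jumps. Section~\ref{sec:upper} excludes degeneracy, using the Stein kernels of \cite{CFP} and the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL}. Section~\ref{sec:ident} shows that equality holds in a Cram\'er--Rao bound, which forces the field to be a GFF. Unlike the characterizations of the GFF in \cite{BPRay,AP}, the argument assumes no Markov property of the limit.

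\section{Presentation of the model}\label{sec:model}

\subsection{General setting}

A \emph{gradient Gibbs measure} is a law on $\Z^{\Z^2}$ modulo constants with the following property: given the height differences outside a finite box, the heights in the box are distributed according to (\ref{weight}). It is \emph{tail-trivial} if the $\sigma$-fields generated by the height differences outside $B_r$ have trivial intersection. Its slope is defined by $u\cdot e=\E[h(e)-h(0)]$. For the existence, uniqueness and tail triviality of the minimal measure of a given slope, see \cite[Chapters 8 and 9]{She}.

For $A\subset\R^2$, let $L^2_0(A)$ be the space of square-integrable functions with bounded support in $A$ and zero integral. We write $\|\cdot\|$ for the $L^2$ norm and $U=[0,1]^2$. The projection on functions which are constant on dyadic squares of side $2^{-m}$ is $\Pi_m$. Convergence in law of fields means convergence of finite-dimensional marginals.

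\subsection{Classical tools}

A function $w\geq0$ on a product of copies of $\Z$ and $\R$ is \emph{totally positive} (MTP$_2$) if
$$w(x\vee y)\,w(x\wedge y)\geq w(x)\,w(y).$$
This property is preserved by products, marginals and limits. Under a totally positive law, increasing functions are positively correlated (FKG inequality), and the conditional expectation of an increasing function given some coordinates is increasing \cite{KR}.

Log-concavity, with degenerate laws allowed, is preserved by linear maps, by conditioning on coordinates and by weak limits. A real log-concave variable satisfies $\|X\|_4\leq C\|X\|_2$, and its density is at most $(\Var X)^{-1/2}$. We use the KLS theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{BKL}}]\label{KLS}
There are universal constants such that, for every log-concave vector $Y$ with covariance $\Sigma$ and every smooth $G$,
$$\Var G(Y)\leq C\,\E\ip{\Sigma\nabla G(Y)}{\nabla G(Y)} .$$
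Consequently, if $G$ is $1$-Lipschitz, then $\PP(|G(Y)-\E G(Y)|>t)\leq2\exp(-ct\|\Sigma\|_{op}^{-1/2})$.
\end{theorem}

We write $I$ for mutual information. If $\xi$ is a standard Gaussian vector independent of $A$, then
\begin{equation}\label{info}
I(A;A+s^{-1/2}\xi)\leq\tfrac s2\,\E|A-\E A|^2 .
\end{equation}
If the law of $(X,X')$ is within $\beta$ of the product of its marginals in total variation, then Davydov's inequality gives
\begin{equation}\label{dav}
|\Cov(X,X')|\leq C\beta^{1/2}\|X\|_4\|X'\|_4 .
\end{equation}

\subsection{Two properties of the Gibbs measure}

For a finite box $\Lambda\subset\Z^2$ and $g\in\Z^\Lambda$, let $m_\Lambda(g)$ be the probability that $h-g$ is constant on $\Lambda$.

\begin{lemma}\label{tp}
The function $m_\Lambda$ is totally positive.
\end{lemma}
\begin{proof}
Condition on the height differences outside a larger box $\Lambda'$, and represent them by a function $b$. By convexity of the $V_e$, the weight of heights $g'$ in $\Lambda'$ with boundary condition $b+n$ is totally positive in $(g',n)\in\Z^{\Lambda'}\times\Z$. Summing over $n$ and over the heights in $\Lambda'\setminus\Lambda$ gives a multiple of the conditional version of $m_\Lambda$. By tail triviality, this version converges almost surely to $m_\Lambda$ as $\Lambda'\uparrow\Z^2$.
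\end{proof}

Fix $e\in\{e_1,e_2\}$ such that $u\cdot e$ is irrational, and put $\eta_x=\varphi(x+e)-\varphi(x)$. The field $\eta$ is stationary and centered.

\begin{lemma}\label{predict}
Let $\Lambda$ be a box of side $L\to\infty$, and let $Z=Z_L$ satisfy $I(\eta|_\Lambda;Z)=o(L^2)$. Then
$$\frac1{L^2}\sum_{x\in\Lambda}\E\big[\E[\eta_x|Z]^2\big]\to0 .$$
\end{lemma}
\begin{proof}
The variable $\eta_0$ has finite entropy $H(\eta_0)$. Given $\eps>0$, tail triviality gives $M$ such that
$$H(\eta_0\,|\,\eta_y,\ y\in M\Z^2\setminus\{0\})\geq H(\eta_0)-\eps .$$
If $A$ is the intersection of $\Lambda$ with a coset of $M\Z^2$, the chain rule gives
$$I(\eta|_A;Z)\geq\sum_{x\in A}\big(H(\eta_x)-\eps\big)-\sum_{x\in A}H(\eta_x|Z)=\sum_{x\in A}\big(I(\eta_x;Z)-\eps\big).$$
Summing over the $M^2$ cosets, we see that the average of $I(\eta_x;Z)$ tends to $0$. Pinsker's inequality and a truncation of $\eta_x$ finish the proof.
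\end{proof}

\section{Convexity at irrational slopes}\label{sec:convex}

Let $\Lambda$ be a box of side $L$. Equip $\cH=\R^\Lambda$ with the scalar product $L^{-2}\sum_x f(x)g(x)$, so that the constant function $\one$ has norm $1$. Let $\cH_0=\one^\perp$.

\begin{definition}
An \emph{attractive surface} is a random element of $\cH_0$ with density proportional to $e^{-F}$, where $F$ is smooth on $\cH$, satisfies $F(y+\theta\one)=F(y)$ for all real $\theta$, and has $\partial_x\partial_{x'}F\leq0$ for $x\neq x'$.
\end{definition}

The Hessian of such an $F$ is a graph Laplacian with nonnegative conductances. So an attractive surface is log-concave.

\begin{prop}\label{convex}
Let $s>0$, let $\xi$ be a standard Gaussian vector of $\cH$, and let $q$ be the density of the projection of $\varphi+s^{-1/2}\xi$ on $\cH_0$. There is an attractive surface whose potential $\bar F$ satisfies:\\
\emph{(a)} $e^{-s}q\leq e^{-\bar F}\leq q$;\\
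\emph{(b)} $\|q-e^{-\bar F}\|_{L^1}\to0$ as $L\to\infty$, provided that $s=s_L$ stays bounded.
\end{prop}
\begin{proof}
Since $h$ is defined up to an integer, $\varphi+s^{-1/2}\xi$ is a random point of the cylinder $\cH/\Z\one$. Its density $p=e^{-F}$ is proportional to
$$\sum_{g\in\Z^\Lambda}m_\Lambda(g)\exp\big(-\tfrac s2|y-g+u\cdot x|^2\big),$$
where $u\cdot x$ denotes the linear function on $\Lambda$. Hence $\nabla^2F(y)=sI-s^2\Cov_y(g)$, where the covariance is taken under the weights in this sum. By Lemma~\ref{tp} and FKG, $\partial_x\partial_{x'}F\leq0$ for $x\neq x'$. Therefore
$$\bar F(y)=\int_0^1F(y+\theta\one)\,d\theta$$
is the potential of an attractive surface.

We have $q(y)=\int_0^1p(y+\theta\one)\,d\theta$. Put $\rho_y(\theta)=p(y+\theta\one)/q(y)$. The function $-\log\rho_y$ is $1$-periodic and its second derivative is at most $s$, so its derivative is bounded by $s$. As $\rho_y$ has mean $1$, we get $\rho_y\geq e^{-s}$. Since $e^{-\bar F}/q=\exp\int_0^1\log\rho_y$, this bound and Jensen's inequality give (a). We also get $e^{-\bar F}/q\geq1-e^s\int_0^1|\rho_y-1|$, so that
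$$\|q-e^{-\bar F}\|_{L^1}\leq e^s\sup_\theta d(\theta),\qquad d(\theta)=\|p-p(\cdot+\theta\one)\|_{L^1}.$$
The function $d$ is $1$-periodic and subadditive, and $d(\theta)\leq\sqrt s\,|\theta|$. The multiples of $u\cdot e$ are dense modulo $1$. So (b) follows once we show that $d(u\cdot e)\to0$.

By translation invariance, $\varphi+\eta=\varphi(\cdot+e)$ has the same law on the cylinder as $\varphi-(u\cdot e)\one$. For $t\in[0,1]$ let $Z_t=\varphi+t\eta+(2s)^{-1/2}\xi$. Let $G$ be a function on the cylinder bounded by $1$, and let $\tilde G$ be its convolution with the Gaussian law of covariance $(2s)^{-1}I$. Then $|\nabla\tilde G|\leq\sqrt{2s}$, and
$$\Big|\frac d{dt}\E\tilde G(Z_t)\Big|=\big|\E\ip{\eta}{\nabla\tilde G(Z_t)}\big|\leq\sqrt{2s}\;\E\big|\E[\eta|Z_t]\big| .$$
Thus $d(u\cdot e)\leq\sqrt{2s}\sup_t\E|\E[\eta|Z_t]|$.

Choose the representative of $\varphi$ whose mean lies in $[0,1)$. The mean ergodic theorem along the two axes gives $\E|\varphi+t\eta|^2=o(L^2)$. By (\ref{info}), $I(\eta;Z_t)=o(L^2)$ uniformly in $t$, and Lemma~\ref{predict} concludes.
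\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We can write $\varphi_{r_n}(f_i)=\ip{g_i}{\varphi}$ on a box of side $O(r_n)$, with $g_i\in\cH_0$ of bounded norm. Apply Proposition~\ref{convex}(b) with $s=(\eps b_n)^{-2}$. After adding a Gaussian vector of size $O(\eps)$, our vector is within $o(1)$ of a log-concave vector in total variation. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

Part (a) with $s=1$ also gives, for integers $r$ and $f\in L^2_0(U)$,
\begin{equation}\label{moments}
\|\varphi_r(f)\|_4\leq C\big(\|\varphi_r(f)\|_2+\|f\|\big).
\end{equation}

\section{The space of scaling limits}\label{sec:limits}

From now on we assume (\ref{M}). The letter $W$ denotes a square with integer corners.

\subsection{Normalization and dilations}

Define
$$a_j^2=\sup\{\Var\varphi_{2^j}(f):f\in L^2_0(U),\ \|f\|=1\}.$$

\begin{lemma}\label{norm}
For $j\geq1$ and $f\in L^2_0(W)$ we have $\Var\varphi_{2^j}(f)\leq C_Wa_j^2\|f\|^2$. Moreover $a_j/2\leq a_{j+1}\leq Ca_j$ and $\liminf a_j>0$.
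\end{lemma}
\begin{proof}
The function $f$ is a sum of boundedly many functions of zero integral and of norm at most $C_W\|f\|$, each supported in a translate of $U$ by a vector of $\frac12\Z^2$. This gives the first bound, and the bounds on $a_{j+1}$ follow by scaling.

Let $\bar\varphi$ be the mean of $\varphi$ on a lattice box of side $2^j$. Modulo $1$, it is a function of the height differences in the box. Moving the box by $e$ changes $\bar\varphi$ by $o(1)$ in $L^2$, and rotates its law by $-u\cdot e$. Hence $\E e^{2\pi i\bar\varphi}\to0$. Take two such boxes at distance $M2^j$, with $M$ large and fixed. By (\ref{M}), their means satisfy $|\E e^{2\pi i(\bar\varphi-\bar\varphi')}|\leq\frac12$ for large $j$. So $\Var(\bar\varphi-\bar\varphi')$ is bounded below, and so is $a_j$.
\end{proof}

Let $\Phi_j=\varphi_{2^j}/a_j$. Let $\omega_j$ be the pair formed by the law of $\Phi_j$ and the sequence $(a_{j+m}/a_j)_{m\in\Z}$, where we reset $a_j=1$ for $j$ below a fixed threshold. We test fields on the countably many rational dyadic step functions and use product topologies. Then the sequence $(\omega_j)$ is relatively compact. Let $\Omega$ be the set of its limit points.

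A point $\omega\in\Omega$ consists of the law of a field $\Phi$ and of positive numbers $(\alpha_m)_{m\in\Z}$. The field extends by continuity to $L^2_0(\R^2)$. It is centered and stationary, and it is log-concave by Theorem~\ref{thmA}. We write
$$\cV(f)=\Var\Phi(f),\qquad\cF_A=\sigma\big(\Phi(f):f\in L^2_0(A)\big).$$
Total variation is lower semicontinuous, so there is a function $\beta(M)\to0$ such that, for all $\omega$ and all $\delta>0$,
\begin{equation}\label{mix}
\text{the joint law of $\cF_{B_\delta}$ and $\cF_{B_{M\delta}^c}$ is within $\beta(M)$ of the product law.}
\end{equation}
In particular $\Phi$ is mixing under translations.

The shift $\omega_j\mapsto\omega_{j+1}$ induces a homeomorphism $T$ of $\Omega$, and the field of $T^m\omega$ is $\Phi(2^m\cdot)/\alpha_m$. Most of the paper is devoted to the following statement.

\begin{theorem}\label{ergodic}
Let $\nu$ be an ergodic $T$-invariant probability measure on $\Omega$ with $\int\log\alpha_1\,d\nu\geq0$. Then for $\nu$-almost every $\omega$, the field $\Phi$ is a GFF and $\alpha_m=1$ for all $m$.
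\end{theorem}

Fix such a $\nu$. Until this theorem is proved, all statements are for $\nu$-almost every $\omega$, and constants may depend on $\omega$. Birkhoff's theorem gives $\alpha_{-m}\leq2^{o(m)}$ as $m\to+\infty$. We also use the following recurrence property.

\medskip
\noindent{\bf (R)} {\it Let $\mathcal B\subset\Omega$ be measurable. For almost every $\omega\in\mathcal B$ there is a sequence $m\to-\infty$ with $T^m\omega\in\mathcal B$ and $\alpha_m\leq2$, and a sequence $m\to+\infty$ with $T^m\omega\in\mathcal B$ and $\alpha_m\geq\frac12$. If $\int\log\alpha_1\,d\nu=0$, we can require that $\alpha_m\to1$.}
\medskip

When the integral is positive, (R) follows from Birkhoff's theorem. When it is zero, (R) is Atkinson's theorem on the recurrence of integrable cocycles of mean zero \cite{Atk}.

\subsection{Approximation by attractive surfaces}

Let $\Sigma_W$ be the covariance operator of $\Phi$ on $L^2_0(W)$, and let
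$$t_m=\sup\{\cV(f):f\in L^2(U),\ \|f\|=1,\ \Pi_mf=0\}.$$
We view a function on a lattice box as a step function on $W$.

\begin{lemma}\label{approx}
We have $t_0=1$ and $t_m\leq C2^{-cm}$. For every $W$ there are attractive surfaces $\Psi_n$ on $W$, with dyadic mesh tending to $0$, such that $\Psi_n\to\Phi$ in law and $\Cov\Psi_n\to\Sigma_W$ in operator norm.
\end{lemma}
\begin{proof}
Let $\omega_{j_n}\to\omega$, and let $f$ be as in the definition of $t_m$. Cut $f$ along the $4^m$ dyadic squares $R$ of side $2^{-m}$, and rescale each piece to a function $f_R\in L^2_0(U)$, so that $4^{-m}\sum_R\|f_R\|^2=1$. Then $\varphi_{2^j}(f)=4^{-m}\sum_RX_R$, where $X_R$ is a translate of $\varphi_{2^{j-m}}(f_R)$.

By (\ref{moments}) and Lemma~\ref{norm}, $\|X_R\|_4\leq Ca_{j-m}\|f_R\|$. When $m$ is large, each $R$ is far from most of the other squares, relative to its side. So (\ref{dav}) and (\ref{M}) give numbers $\eps_m\to0$, independent of $\omega$, such that
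\begin{equation}\label{high}
\limsup_n\ \sup_f\ \Var\Phi_{j_n}(f)\leq\eps_m\alpha_{-m}^2 .
\end{equation}
By (R), the right side tends to $0$ along a subsequence. The covariances of fixed test functions converge, by (\ref{moments}). Hence $\Cov\Phi_{j_n}\to\Sigma_W$ in operator norm, $\Sigma_W$ is compact, and $t_0=1$.

We repeat the computation for $\Phi$, whose fourth moments are controlled by log-concavity. After multiplying $\eps_m$ by a constant, it gives
$$t_{m+l}(\omega)\leq\eps_m\,\alpha_{-m}^2\,t_l(T^{-m}\omega).$$
Fix $m$ with $\eps_m\leq\frac12$ and iterate. We get $t_{im}\leq2^{-i}\alpha_{-im}^2$, which proves the exponential decay.

Since $a_j$ is bounded below, Proposition~\ref{convex}(b) and a diagonal argument give $\sigma_n\to0$ and attractive surfaces $\Psi_n$ with the following property: $\Psi_n$ is within $o(1)$, in total variation, of $\Phi_{j_n}$ plus $\sigma_n$ times a white noise, modulo constants. So $\Psi_n\to\Phi$ in law, and by log-concavity the covariances of fixed test functions converge. Chebyshev's inequality and the bound on log-concave densities give, uniformly in $f$,
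$$\Var\Psi_n(f)\leq C\big(\Var\Phi_{j_n}(f)+\sigma_n^2\|f\|^2\big).$$
Together with (\ref{high}), this gives the convergence in operator norm.
\end{proof}

\section{The random walk of a scaling limit}\label{sec:walk}

\subsection{The conditional covariance}

Let $\xi$ be a white noise on $\R^2$, independent of $\Phi$. For $s>0$ put $Y_s=\Phi+s^{-1/2}\xi$. Let $D$ be either $\R^2$ or a finite union of dyadic squares, and define
$$\cG^s_D=\sigma\big(Y_s(f):f\in L^2_0(D)\big),\qquad K^s_D(f,g)=\Cov\big(\xi(f),\xi(g)\,\big|\,\cG^s_D\big),\quad f,g\in L^2(D).$$
On $L^2_0(D)$, this is $s$ times the conditional covariance of $\Phi$. We omit $D$ when $D=\R^2$, and we omit $s$ when it is fixed. For $D\subset W$ we define $K_{D,n}$ in the same way, with $\Psi_n$ in place of $\Phi$ and with $\xi$ projected on the step functions of the same mesh.

\begin{lemma}\label{kernel}
The operator $K_{D,n}$ has a nonnegative symmetric kernel and $K_{D,n}\one=\one$. Hence $0\leq K_{D,n}\leq I$. Moreover $\E K_{W,n}\leq\E K_{D,n}$ pointwise on $D\times D$.
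\end{lemma}
\begin{proof}
The variable $\xi(\one_D)$ is independent of the observation and of the rest of the noise, so $K_{D,n}\one=\one$.

Let $F$ be the potential of $\Psi_n$. Give $\psi$ the infinite measure $e^{-F(\psi)}d\psi$ on all step functions, and put $y=\psi+s^{-1/2}\xi$. The joint density of $(\psi,y)$ is totally positive. The mean of $y$ on $D$ is distributed according to Lebesgue measure, independently of $\xi$ and of $\psi$ modulo constants. Hence $K_{D,n}=s\Cov(\psi\,|\,y|_D)$ on $D\times D$, and this is nonnegative by FKG. Finally,
$$\Cov(\psi\,|\,y|_D)=\E\big[\Cov(\psi\,|\,y)\,\big|\,y|_D\big]+\Cov\big(\E[\psi|y]\,\big|\,y|_D\big).$$
The last term has nonnegative entries, because $\E[\psi|y]$ is increasing in $y$.
\end{proof}

Conditional laws are not continuous under weak convergence in general. The next lemma says that here the small scales of $\Psi_n$ carry no hidden information.

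\begin{lemma}\label{converge}
As $n\to\infty$, $K_{D,n}\to K_D$ in law. For fixed $f,g$, we have $K_W(f,g)\to K(f,g)$ in $L^2$ as $W\uparrow\R^2$. This second convergence is uniform over simultaneous translates of $f$ and $g$ whose distance to $W^c$ tends to infinity.
\end{lemma}
\begin{proof}
The statements on $K_W$ follow from martingale convergence and stationarity.

For the first statement it is enough to consider dyadic step functions. Let $G$ be a bounded continuous function of finitely many such coordinates of $\xi$. Let $Y$ be the observation of $\Psi_n$ on $D$, let $Y'=\Pi_mY$, and let $\Psi''=(I-\Pi_m)\Psi_n|_D$. We claim that
\begin{equation}\label{invisible}
\lim_{m\to\infty}\limsup_{n\to\infty}\big\|\E[G|Y]-\E[G|Y']\big\|_2=0 .
\end{equation}
Put $G'=G-\E[G|Y']$ and $w=\E[G'|Y]$. For large $m$, $G'$ does not involve $(I-\Pi_m)\xi$. Integrating $w$ over this part of the noise gives
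$$\E w^2=\E[G'w]=\E\big[G'\,\bar w(Y',\Psi'')\big],$$
where $\bar w$ is bounded and is $C\sqrt s$-Lipschitz in its second argument. Let $\tilde w(y)=\E\bar w(y,\Psi'')$, and let $A$ be the event $|\bar w(Y',\Psi'')-\tilde w(Y')|>\eps$.

If $Y'$ and $\Psi''$ were independent, Theorem~\ref{KLS} and Lemma~\ref{approx} would bound the probability of $A$ by $p_m=2\exp(-c\eps2^{cm})$ for large $n$. On the other hand, computing the trace in (\ref{info}) in the Haar basis gives
$$\limsup_nI(Y';\Psi'')\leq C\sum_{0\leq i\leq m}\alpha_{-i}^2\leq2^{o(m)} .$$
The entropy inequality $\PP(A)\leq(I(Y';\Psi'')+\log2)/\log(1/p_m)$ then shows that $\PP(A)\to0$. Since $\E[G'\tilde w(Y')]=0$, this proves (\ref{invisible}).

For fixed $m$, Bayes' formula shows that $\E[G|Y']$ converges in law to the corresponding variable for $\Phi$, jointly for finitely many $G$. As $m\to\infty$, that variable converges to $\E[G|\cG_D]$. By truncation, the same holds when $G$ is a coordinate of $\xi$ or a product of two coordinates.
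\end{proof}

It follows that $K_D$ and $K$ are symmetric nonnegative random measures on pairs of points. For bounded $D$ the marginals of $K_D$ are Lebesgue measure, while those of $K$ are at most Lebesgue measure. For $D\subset W$ we have
\begin{equation}\label{mono}
\E K\leq\E K_W\leq\E K_D\qquad\text{on }D\times D .
\end{equation}
The measure $K$ is a translation-equivariant function of $(\Phi,\xi)$, so it is stationary and ergodic. We can therefore write
$$\E K^s(dx,dy)=dx\,P_s(dy-x),$$
where $P_s$ is a symmetric measure of mass at most $1$. Under dilations, with
\begin{equation}\label{scaling}
s_m=4^{-m}\alpha_m^{-2},
\end{equation}
the kernel $K^{s_m}$ of $\omega$ has the law of the kernel $K^1$ of $T^m\omega$, with lengths multiplied by $2^m$.

\subsection{Conservation of mass}

\begin{prop}\label{mass}
The measure $P_1$, and hence every $P_{s_m}$, is a probability measure.
\end{prop}
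\begin{proof}
We show that $P_s(\R^2)\to1$ as $s\to\infty$. This is enough, because $s_m\to\infty$ as $m\to-\infty$ and the sequence $P_{s_m}(\R^2)$ is stationary under $\nu$.

Fix a large integer $M$ and a small $\delta=2^m$. For $x\in B_{1/2}$, let $O_x$ be the mean of $\Phi$ on $x+B_\delta$ minus its mean on a fixed square outside $B_{M+1}$. Let
$$\cF^x=\cF_{x+B_\delta}\vee\cF_{(x+B_M)^c}.$$
The conditional law of $O_x$ given $\cF^x$ is log-concave, so it is a point mass or it has a density. Let $A_x$ be the event that it is a point mass. The probability $p=\PP(A_x)$ does not depend on $x$.

Let $D=B_\delta\cup(W\setminus B_M)$ and $\gamma=\xi(\one_{B_\delta})/|B_\delta|^{1/2}$. By (\ref{mono}),
$$1-P_s(\R^2)\leq\lim_{W\uparrow\R^2}\frac{\E K_W\big(B_\delta\times(W\setminus B_M)\big)}{|B_\delta|}\leq\limsup_{W\uparrow\R^2}\Big(1-\E\Var(\gamma\,|\,\cG_D)\Big).$$
The observation on $D$ is a function of $\cF^0$, of $O_0+(s|B_\delta|)^{-1/2}\gamma$, and of the noise orthogonal to $\gamma$. Outside $A_0$, conditionally on $\cF^0$, the pair formed by $\gamma$ and $O_0+(s|B_\delta|)^{-1/2}\gamma$ converges in total variation to an independent pair as $s\to\infty$. Therefore
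$$\limsup_{s\to\infty}\big(1-P_s(\R^2)\big)\leq p .$$

It remains to make $p$ small. Fix $N$ distinct points of $B_{1/2}$, and let $x,y$ be two of them. On $A_x\cap A_y$, the difference $O_x-O_y$ coincides with a variable which is measurable for
$$\cF'=\cF_{x+B_\delta}\vee\cF_{y+B_\delta}\vee\cF_{B_{M-1}^c}.$$
Let $O'$ be the difference of the means of $\Phi$ on the squares $x+B_\delta$ and $y+B_\delta$, both moved by $2M\delta e_1$. Then $\|O_x-O_y-O'\|_2\leq C_M\alpha_m$. For small $\delta$, three applications of (\ref{mix}) show that the joint law of $O'$ and $\cF'$ is within $\beta'=\beta(M-1)+2\beta(M)$ of a product law. Since $O'$ is log-concave, for every $t>0$,
\begin{equation}\label{pairs}
\PP(A_x\cap A_y)\leq\beta'+\frac{C_M^2\alpha_m^2}{t^2}+\frac{2t}{\|O'\|_2}.
\end{equation}

We claim that $\alpha_m/\|O'\|_2\to0$ for all pairs, along some sequence $m\to-\infty$. For $z=x-y$, let $S_z$ be the spectral measure of the stationary field $\Phi(\cdot+z)-\Phi$. By Fatou's lemma, $\liminf\Var O'\geq cS_z(\R^2)$. Choose $g\in L^2_0(U)$ of norm $1$ such that $g_\delta=\delta^{-2}g(\cdot/\delta)$ has $\cV(g_\delta)=\alpha_m^2$. For small $\delta$, (\ref{mix}) and (\ref{dav}) show that $\Phi(g_\delta)$ and its translate by $z$ have correlation at most $\frac12$. Hence
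$$\alpha_m^2\leq\int|\hat g_\delta|^2\,dS_z\leq C\int\min(1,\delta^2|k|^2)\,S_z(dk).$$
So $S_z\neq0$. If one of the $S_z$ has finite mass, then $\alpha_m\to0$ and the claim follows. If all of them have infinite mass, the claim follows from (R).

By (\ref{pairs}), given $\eps>0$ we can now choose $M$, and then $\delta$, so that $\PP(A_x\cap A_y)\leq\eps$ for all pairs. The second moment of $\sum_x\one_{A_x}$ gives $(Np)^2\leq Np+N^2\eps$. So $p\leq1/N+\sqrt\eps$, which is arbitrarily small.
\end{proof}

\section{An upper bound on the covariance}\label{sec:upper}

\subsection{Stein fields}

Fix $W$ and $n$. Write $\Sigma_s=\Cov\Psi_n+s^{-1}I$, as an operator on $L^2_0(W)$. In the next lemma $f$ is a step function of the same mesh as $\Psi_n$, with zero integral. For a general $f$ we apply it to the projection of $f$, which converges to $f$ as $n\to\infty$. The construction is that of \cite{CFP}.

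\begin{lemma}\label{stein}
For every $s>0$ there is a random step function $X_s$ with $\E X_s=\Sigma_sf$ and
\begin{equation}\label{steinbounds}
\E\ip{X_s}{\Sigma_s^{-1}X_s}\leq C_0\ip f{\Sigma_sf},\qquad\frac s2\,\E\iint|X_s(x)-X_s(y)|^2\,K^s_{W,n}(dx,dy)\leq\ip f{\Sigma_sf},
\end{equation}
where $C_0$ is universal. Put $\chi_s=X_s-\E X_s$ and $\zeta(s)=\E\ip{\chi_s}{\Sigma_s^{-1}\chi_s}$. Then $\zeta$ is nondecreasing, and for $s'<s$ and every random $v\in L^2_0(W)$,
\begin{equation}\label{steinsplit}
|\E\ip v{\chi_s}|\leq\Big(\big(\zeta(s)-\zeta(s')\big)\,\E\ip v{\Sigma_sv}\Big)^{1/2}+\Big(\zeta(s)\,\E\ip v{\Sigma_s^2\Sigma_{s'}^{-1}v}\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The observation $Y$ of $\Psi_n$ is a log-concave vector of covariance $\Sigma_s$. The Hessian of its potential is $H=s(I-K^s_{W,n})$. Let $\mathcal L$ be the generator of the Dirichlet form $\E\ip{\Sigma_s\nabla G}{\nabla G}$. By Theorem~\ref{KLS} its spectral gap is at least $1/C_0$. Solve $-\mathcal Lw=\ip f{Y-\E Y}$, and put $X_s=\Sigma_s\nabla w(Y)$. Then
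\begin{equation}\label{ibp}
\E\ip{X_s}{\nabla G(Y)}=\Cov\big(\ip fY,G(Y)\big)
\end{equation}
for every $G$ of finite energy. Linear functions $G$ give the mean of $X_s$, and the spectral gap gives the first bound. Bochner's inequality $\E\ip{X_s}{HX_s}\leq\E(\mathcal Lw)^2$ gives the second. It holds for smooth compactly supported $w$, and these form a core for $\mathcal L$.

Among all random vectors satisfying (\ref{ibp}), $X_s$ minimizes $\E\ip X{\Sigma_s^{-1}X}$, because it is their orthogonal projection on the closed span of the vectors $\Sigma_s\nabla G(Y)$. The observation at level $s'$ is obtained from $Y$ by adding an independent noise of variance $t=1/s'-1/s$. By Gaussian integration by parts, $X_s+tf$ satisfies (\ref{ibp}) at level $s'$. Hence $\zeta(s')\leq\E\ip{\chi_s}{\Sigma_{s'}^{-1}\chi_s}$. With $R=\Sigma_s\Sigma_{s'}^{-1}$, which lies between $0$ and $I$, this reads
$$\E\ip{\chi_s}{(I-R)\Sigma_s^{-1}\chi_s}\leq\zeta(s)-\zeta(s').$$
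To get (\ref{steinsplit}), write $v=(I-R)v+Rv$ and apply the Cauchy--Schwarz inequality to each part.
\end{proof}

\subsection{The spectral density}

\begin{prop}\label{infrared}
There is a function $S$ with $0\leq S(k)\leq C|k|^{-2}$ such that $\cV(f)=\int|\hat f|^2S\,dk$. Moreover $\int\log\alpha_1\,d\nu=0$.
\end{prop}
\begin{proof}
For $z\in\Z^2$ let $U_z=z+[0,2]^2$. For a function $X$, let $c_z$ be its mean on $U_z$ and let $o_z(X)=\|X-c_z\|_{L^2(U_z)}$. Define
$$\kappa_N=\max\Big\{\cV\Big(\sum_{z\in B_N}g_z\Big):\ g_z\in L^2_0(U_z),\ \sum_z\|g_z\|^2\leq1\Big\}.$$
This sequence is nondecreasing, and $\kappa_{2N}\leq4\kappa_N$ by stationarity. The main point is that it is bounded. Suppose that $\kappa_N\to\infty$.

Take $W=B_{2N}$. Let $f$ be a maximizer, rescaled so that $\cV(f)=1$, and let $\psi=\Sigma_Wf$. Then $\|f\|^2\leq4/\kappa_N$ and
\begin{equation}\label{large}
\sum_{z\in B_N}o_z(\psi)^2\geq\kappa_N .
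\end{equation}
Fix a level $s$. Let $X=X_s$ be given by Lemma~\ref{stein}, and write $\tilde K=K^s_{W,n}$. Below, $o(1)$ refers to $n\to\infty$ followed by $N\to\infty$. We have $\|\E X-\psi\|=o(1)$. Put
$$d_z^2=\iint_{U_z\times W}|X(x)-X(y)|^2\,\tilde K(dx,dy).$$
By duality, $\sum_{U_z\subset W}o_z(X)^2\leq(\kappa_{2N}+4/s+o(1))\ip X{\Sigma_s^{-1}X}$. So for large $N$ and $n$, (\ref{steinbounds}) gives
\begin{equation}\label{two}
\sum_{U_z\subset W}\E\,o_z(X)^2\leq C_1\kappa_N,\qquad\sum_{U_z\subset W}\E\,d_z^2\leq C_1/s,
\end{equation}
with $C_1$ universal. For $z\in B_N$ and a unit vector $g\in L^2_0(U_z)$, the identity $\tilde K\one=\one$ gives
\begin{equation}\label{onebox}
|\ip gX|\leq d_z+|\ip{\tilde Kg}{X-c_z}| .
\end{equation}
We treat the fine and the coarse oscillations of $\psi$ separately.

\emph{Fine oscillations.} Take $s=1$, and let $g_z\in L^2(U_z)$ be unit vectors with $\Pi_lg_z=0$. Split the last term of (\ref{onebox}) into the integrals over $z+B_R$ and over its complement. With $\tau(x)=\tilde K(x,W\setminus(z+B_R))$, we get
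$$|\ip{g_z}X|\leq2d_z+\|\tilde Kg_z\|\,\|X-c_z\|_{L^2(z+B_R)}+\|g_z\tau\|\,o_z(X).$$
Here $\E\|\tilde Kg_z\|^2\leq\E\tilde K(g_z,g_z)\leq\Var\Psi_n(g_z)\leq4t_l+o(1)$. By Lemma~\ref{converge}, (\ref{mono}) and Proposition~\ref{mass},
$$\E\|g_z\tau\|^2\leq\E\int g_z^2\tau\leq P_1(B_{R-2}^c)+o(1).$$
Chaining overlapping squares gives $\sum_{z\in B_N}\|X-c_z\|^2_{L^2(z+B_R)}\leq C_R\sum_{U_z\subset W}o_z(X)^2$. We take expectations, apply the Cauchy--Schwarz inequality and use (\ref{two}):
$$\sum_{z\in B_N}\ip{g_z}\psi^2\leq\big(C_Rt_l+CP_1(B_{R-2}^c)+o(1)\big)\kappa_N .$$
Choose $R$, and then $l$, so that the right side is at most $(\frac14+o(1))\kappa_N$.

\emph{Coarse oscillations.} Let $g\in L^2_0(U_0)$ be a fixed step function of norm $1$, and let $g_z$ be its translates. We claim that for every $\eps>0$ there is a level $s$ such that, uniformly in $z\in B_N$,
\begin{equation}\label{overlap}
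\E\|\tilde Kg_z\|_{L^1}\leq3\eps+o(1).
\end{equation}
Let $v(s)=\E\Var(\Phi(g)|\cG^s)$. This function is monotone and bounded, so $v(s)-v(2s)\to0$ as $s\to0$.

Passing from level $s$ to level $2s$ amounts to making a second observation at level $s$, with independent noise. Given the first observation, the covariance of $\Psi_n$ is $\tilde K/s\leq I/s$. So linear regression on the second observation lowers the conditional variance of $\Psi_n(g_z)$ by at least $\|\tilde Kg_z\|^2/(2s)$. By Lemma~\ref{converge},
$$\E\|\tilde Kg_z\|^2\leq2s\big(v(s)-v(2s)\big)+o(1).$$
By Proposition~\ref{mass} and (R), there are $R'$ and arbitrarily large $m$ such that $s=s_m$ satisfies $s\leq4^{1-m}$ and $P_s(B_{R'2^m}^c)\leq\eps$. We bound the $L^1$ norm by the Cauchy--Schwarz inequality within distance $R'2^m$ of $U_z$, and by (\ref{mono}) elsewhere:
$$\E\|\tilde Kg_z\|_{L^1}\leq CR'\big(v(s)-v(2s)\big)^{1/2}+2\eps+o(1).$$
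For large $m$ this is (\ref{overlap}).

Since $|\tilde Kg_z|\leq\|g\|_\infty\tilde K\one_{U_z}$, we have
$$|\ip{\tilde Kg_z}{X-c_z}|\leq\big(\|g\|_\infty\|\tilde Kg_z\|_{L^1}\big)^{1/2}\big(d_z+o_z(X)\big).$$
With (\ref{two}), (\ref{onebox}) and (\ref{overlap}), this gives
$$\sum_{z\in B_N}\ip{g_z}\psi^2\leq\big(C\|g\|_\infty\eps+o(1)\big)\kappa_N,$$
with $C$ universal. As $\psi$ does not depend on $s$, the left side is $o(\kappa_N)$. Apply this to an orthonormal basis of the finite-dimensional space $\Pi_lL^2_0(U_0)$, and add the fine oscillations. We obtain $\sum_{z\in B_N}o_z(\psi)^2\leq(\frac14+o(1))\kappa_N$, which contradicts (\ref{large}).

\emph{Conclusion.} Let $\kappa=\sup_N\kappa_N<\infty$. For $a\in U$ and $w\in L^2$ of bounded support, cutting $w$ along unit squares gives $\cV(w(\cdot-a)-w)\leq4\kappa\|w\|^2$. So the spectral measure $S_a$ of $\Phi(\cdot+a)-\Phi$ has a density bounded by $4\kappa$. The ratio $S(k)=S_a(k)/|e^{ik\cdot a}-1|^2$ does not depend on $a$. It represents $\cV$ on step functions, and hence on all test functions. Averaging over $a$ gives
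$$S(k)\leq C\kappa/\min(1,|k|^2).$$
Applied to $T^m\omega$, this says that $S(k)\leq C\kappa(T^m\omega)\,\alpha_m^2\,|k|^{-2}$ for $|k|\leq2^{-m}$. By (R), $\kappa(T^m\omega)\alpha_m^2$ stays bounded along a sequence $m\to-\infty$. So $S(k)\leq C|k|^{-2}$ for all $k$. This bound is scale invariant, so the $\alpha_m$ are bounded, and $\int\log\alpha_1\,d\nu$ cannot be positive.
\end{proof}

\section{Identification of the scaling limit}\label{sec:ident}

\subsection{The stiffness}

Define the diffusion matrix of the walk by
$$Q=Q(\omega)=\frac12\int y\otimes y\;P_1(dy).$$

\begin{prop}\label{sharp}
The matrix $Q$ is finite, and $(k\cdot Qk)\,S(k)\leq1$ for almost every $k$.
\end{prop}
\begin{proof}
Fix an even continuous function $\theta:\R^2\to[0,1]$ of compact support. The matrix field
$$\mathfrak a(x)=\frac12\int\theta(y-x)\,(y-x)\otimes(y-x)\;K^1(x,dy)$$
is bounded, stationary and ergodic. Its mean is $A(\omega)=\frac12\int\theta(y)\,y\otimes y\,P_1(dy)$. Its averages over large squares converge in $L^2$ to $A(\omega)$. By Egorov's theorem, this convergence is uniform in $\omega$ on sets of measure close to $1$. So (R) gives a sequence $m\to-\infty$ along which $\alpha_m\to1$, $A(T^m\omega)\to A=A(\omega)$, and the averages for $T^m\omega$ converge uniformly. We use only these $m$, and write $\ell=2^m$ and $s=s_m$. Note that $s\ell^2\to1$.

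Fix $\psi\in C_c^\infty(\R^2)$, and let $f=-\dv A\nabla\psi$. Consider the truncated energy
$$\cE(w,w')=\frac s2\iint\theta\Big(\frac{x-y}\ell\Big)\big(w(x)-w(y)\big)\big(w'(x)-w'(y)\big)\,K^s(dx,dy).$$
By Taylor's formula and the scaling relation (\ref{scaling}), for every smooth $w$,
\begin{equation}\label{homog}
\cE(\psi,w)\longrightarrow\int\nabla\psi\cdot A\nabla w=\ip fw\qquad\text{in $L^2$, as }s\to\infty .
\end{equation}
Let $v\in L^2_0(\R^2)$ be the random function defined by $\ip vw=\cE(\psi,w)-\ip fw$.

The marginals of $K^s$ are at most Lebesgue measure. Hence $\cE(w,w)\leq2s\|w\|^2$, and the Poincar\'e inequality on squares of side $C\ell$ gives $\cE(w,w)\leq C\|\nabla w\|^2$. Also $|\cE(\psi,w)|\leq C\|\nabla w\|_\infty$. We deduce the deterministic bounds
\begin{equation}\label{vbounds}
\int|\hat v|^2\big(|k|^{-2}+s^{-1}\big)\,dk\leq C,\qquad|\hat v(k)|\leq C|k| .
\end{equation}
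Define $\tilde\cE$ and $\tilde v$ in the same way, with $K^s_{W,n}$ in place of $K^s$. The bounds (\ref{vbounds}) hold for $\tilde v$ too. We write $\overline{\lim}$ for the upper limit as $n\to\infty$ followed by $W\uparrow\R^2$.

Put $S_s=S+s^{-1}$. For $s'<s$ we claim that
\begin{equation}\label{compress}
\overline{\lim}\;\E\ip{\tilde v}{\Sigma_s^2\Sigma_{s'}^{-1}\tilde v}\leq\overline{\lim}\;\E\int|\hat{\tilde v}|^2\,\frac{S_s^2}{S_{s'}}\,dk .
\end{equation}
Indeed, by Lemma~\ref{approx} we may replace $\Cov\Psi_n$ by $\Sigma_W$. With $t=1/s'-1/s$,
$$\ip{\tilde v}{\Sigma_s^2\Sigma_{s'}^{-1}\tilde v}=\ip{\tilde v}{\Sigma_s\tilde v}-\inf_{g\in L^2_0(W)}\big(\ip g{\Sigma_sg}+t\|\tilde v-g\|^2\big),$$
and the infimum can only decrease if we minimize separately at each frequency.

For fixed $s'$, the right side of (\ref{compress}) tends to $0$ as $s\to\infty$. To see this, split the integral at $|k|=k_0$. For $|k|>k_0$, Proposition~\ref{infrared} gives $S_s/S_{s'}\leq s'(Ck_0^{-2}+s^{-1})$, and we use the first bound of (\ref{vbounds}). For $|k|\leq k_0$, we use Lemma~\ref{converge}, (\ref{homog}) for plane waves, the second bound of (\ref{vbounds}), and dominated convergence. The same dominated convergence shows that $\overline{\lim}\,|\E\ip{\tilde v}{\Sigma_sf}|\to0$ as $s\to\infty$.

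Given $N$, we can therefore choose $N+1$ levels $s^0<s^1<\dots<s^N$ in our sequence with the following property. For each consecutive pair $s'<s$, the left side of (\ref{compress}) and the three quantities
$$\overline{\lim}\,|\E\ip{\tilde v}{\Sigma_sf}|,\qquad\overline{\lim}\,|\E\tilde\cE(\psi,\psi)-\ip f\psi|,\qquad\|f\|^2/s$$
are at most $1/N$.

Take $W$ and then $n$ large, and let $X_s$ be given by Lemma~\ref{stein}. The function $\zeta$ is nonnegative, nondecreasing, and bounded independently of $N$. So some consecutive pair has $\zeta(s)-\zeta(s')\leq C/N$. For this pair, (\ref{steinsplit}) gives $|\E\ip{\tilde v}{X_s}|\leq CN^{-1/2}$. The kernel $K^s_{W,n}$ is nonnegative, so truncation lowers the energy, and (\ref{steinbounds}) gives
\begin{align*}
\ip f{\Sigma_sf}\ \geq\ \E\tilde\cE(X_s,X_s)\ &\geq\ 2\,\E\tilde\cE(\psi,X_s)-\E\tilde\cE(\psi,\psi)\\
&\geq\ 2\ip f{\Sigma_sf}-\ip f\psi-CN^{-1/2}.
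\end{align*}
Letting $N\to\infty$ we get $\cV(f)\leq\ip f\psi$, that is,
$$\int|\hat\psi|^2(k\cdot Ak)^2S\,dk\leq\int|\hat\psi|^2\,(k\cdot Ak)\,dk .$$
As $\psi$ is arbitrary, $(k\cdot Ak)S(k)\leq1$ almost everywhere. Now let $\theta\uparrow1$ along a sequence. Since $t_0=1$, the function $S$ is positive on a set of positive measure. So the matrices $A$ stay bounded, and they converge to $Q$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{ergodic}]
By (R), choose $m\to-\infty$ with $\alpha_m\to1$ and $Q(T^m\omega)\to Q$, and let $s=s_m$. For $\psi\in C_c^\infty(\R^2)$ put
$$Z_s=\sqrt s\;\E[\xi(\psi)\,|\,\cG^s],\qquad\sigma^2=\int\nabla\psi\cdot Q\nabla\psi .$$
Since $P_s$ is a probability measure,
$$\E Z_s^2=s\iint|\hat\psi(k)|^2(1-\cos k\cdot y)\,P_s(dy)\,dk\leq\alpha_m^{-2}\int\nabla\psi\cdot Q(T^m\omega)\nabla\psi\longrightarrow\sigma^2 .$$
For $g\in L^2_0(\R^2)$ and a smooth Lipschitz function $G$, Gaussian integration by parts gives
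\begin{equation}\label{score}
\E\big[Z_s\,G(Y_s(g))\big]=\ip\psi g\;\E G'(Y_s(g)).
\end{equation}
Taking $G(t)=t$, we obtain the Cram\'er--Rao bound $\ip\psi g^2\leq\sigma^2\cV(g)$. With $g=-\Delta\psi$, Proposition~\ref{infrared} then gives $\|\nabla\psi\|^2\leq C\sigma^2$. So $Q$ is positive definite.

Now take $g=-\dv Q\nabla\psi$. Then $\E[Z_sY_s(g)]=\ip\psi g=\sigma^2$, and $\cV(g)\leq\sigma^2$ by Proposition~\ref{sharp}. Hence
$$\limsup\E\big(Z_s-Y_s(g)\big)^2\leq\sigma^2-2\sigma^2+\sigma^2=0 .$$
So $Z_s\to\Phi(g)$ in $L^2$, and (\ref{score}) becomes
$$\E\big[\Phi(g)\,G(\Phi(g))\big]=\sigma^2\,\E G'(\Phi(g)).$$
This is Stein's characterization of the centered Gaussian law of variance $\sigma^2$. It follows that $S(k)=1/(k\cdot Qk)$. The functions $g$ of this form are a dense subspace for the norm $\cV^{1/2}$, so $\Phi=\Gamma_Q$. Finally $\alpha_m=1$, because $\Gamma_Q$ is scale invariant and $t_0(T^m\omega)=1$.
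\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\Omega_0$ be the set of $\omega\in\Omega$ such that $\Phi$ is a GFF, $t_0=1$, and $\alpha_m=1$ for all $m$.

Let $\bar\nu$ be a limit point of the measures $\frac1n\sum_{j\leq n}\delta_{\omega_j}$. It is a $T$-invariant measure on $\Omega$. The integral $\int\log\alpha_1\,d\bar\nu$ is a limit of $\frac1n\log a_n$, so it is nonnegative by Lemma~\ref{norm}. By Theorem~\ref{ergodic}, no ergodic component of $\bar\nu$ has a positive integral. So almost all components have integral zero, and $\bar\nu(\Omega_0)=1$. As this holds for every limit point, the distance from $\omega_j$ to $\Omega_0$ tends to $0$ along a set $J$ of density one.

It remains to check that the matrices $Q$ arising in $\Omega_0$ have eigenvalues $\lambda_1\leq\lambda_2$ in a fixed compact subset of $(0,\infty)$. Let $f\in L^2_0(U)$ satisfy $\|f\|=1$ and $\cV(f)=1$, and let $w$ be a unit eigenvector for $\lambda_2$. By (\ref{mix}), there is $M$, independent of $\omega$, such that
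$$1\leq\cV\big(f-f(\cdot-Mw)\big)\leq\int|\hat f|^2\,\frac{M^2(k\cdot w)^2}{k\cdot Qk}\,dk\leq\frac{M^2}{\lambda_2}.$$
So $\lambda_2\leq M^2$. Next fix $g\in L^2_0(U)$ of norm $1$ whose Fourier transform does not vanish on some annulus centered at $0$. If $\lambda_1\to0$ with $\lambda_2\leq M^2$, then $\Var\Gamma_Q(g)\to\infty$, which contradicts $t_0=1$.

This proves the convergence for rational dyadic step functions. It extends to every $f$ by the uniform variance bound of Lemma~\ref{norm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Take a subsequence of $J$ along which $Q_j$ converges to a matrix $Q$. Along it, $\varphi_{2^j}/a_j\to\Gamma_Q$ in law. Since $\varphi_{2^j}/b_{2^j}$ has a nonzero limit, the ratio $a_j/b_{2^j}$ converges to a finite positive number. So the limit is a multiple of $\Gamma_Q$.
\end{proof}

\end{document}
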